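# Coloring graphs with no induced claw or co-diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time algorithm that optimally colors every graph with no induced claw and no induced $2P_1+P_2$. Equivalently, a minimum clique cover of a prismatic graph can be found in polynomial time. This settles one of the three minimal open cases in the classification, due to Lozin and Malyshev, of coloring in classes defined by forbidden induced subgraphs on at most four vertices. It also answers a question from the survey of Golovach *et al.*

**Keywords:** graph coloring, induced subgraph, claw-free graph, prismatic graph.

## 1 Introduction

A *$k$-coloring* of a graph is a partition of its vertices into $k$ stable sets. The *coloring problem* asks for a $k$-coloring of a given graph with $k$ as small as possible. A graph is *$(H_1,\dots,H_p)$-free* if none of $H_1,\dots,H_p$ is isomorphic to an induced subgraph of it. We write $P_n$ and $C_n$ for the path and the cycle on $n$ vertices, and $+$ for disjoint union. The *claw* is $K_{1,3}$, and the *co-diamond* is $2P_1+P_2$.

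For a fixed number of colors, forbidding an induced subgraph can leave only finitely many obstructions to colorability. Chudnovsky, Goedgebeur, Schaudt and Zhong [2] determined when this happens for three colors, and Rzążewski [12] completed the answer for more colors. When the number of colors is unrestricted, the basic result is the following.

**Theorem 1** (Král' *et al.* [6]). *The coloring problem for $H$-free graphs is solvable in polynomial time if $H$ is an induced subgraph of $P_4$ or $P_3+P_1$, and is NP-hard otherwise.*

Lozin and Malyshev [8] set out to extend Theorem 1 to every set of forbidden graphs on at most four vertices. Three minimal cases resisted:
$$(\text{claw},\,4P_1),\qquad (\text{claw},\,4P_1,\,\text{co-diamond}),\qquad (C_4,\,4P_1).$$
The second is equivalent to the case (claw, co-diamond), and in this form the three appear as an open problem in the survey of Golovach *et al.* [5]. All three were still listed as open in 2026 [11].

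### 1.1 Our contribution

We solve the second case.

**Theorem 2.** *The coloring problem for (claw, co-diamond)-free graphs can be solved in polynomial time.*

We work in the complement. A graph is *prismatic* if for every triangle $T$, every vertex outside $T$ has exactly one neighbor in $T$. A *cover* of a graph is a partition of its vertices into cliques.

**Theorem 3.** *A minimum cover of a prismatic graph can be found in polynomial time.*

A cover consists of disjoint triangles together with a matching on the remaining vertices, and the difficulty is to choose the triangles. We arrange the triangles in a linear order and add some missing edges locally. In the enlarged graph, every obstruction to completing a choice of triangles bounds the number of triangles chosen from a cyclic interval, so a fractional choice can be rounded. We then exchange the added edges for genuine ones. A bounded part of an optimal cover, guessed in advance, makes these exchanges possible.

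The degree of the running time is very large. We do not settle the other two cases.

### 1.2 Previous work

Chudnovsky and Seymour [3, 4] described all prismatic graphs, dividing them into *orientable* and *non-orientable* ones. Preissmann, Robin and Trotignon [9] showed that ten vertices meet all triangles of a non-orientable prismatic graph, which proves Theorem 3 in that case. They also found a maximum set of disjoint triangles in polynomial time, and left the orientable case of Theorem 3 open. Robin and Robinson [10] treated a further subclass.

The ordering in Section 3 is a form of the description of 3-colorable prismatic graphs in [3]; we derive what we need directly. Rounding partial sums is a classical way to handle cyclic interval constraints [1].

### 1.3 Structure of the paper

Section 2 reduces the problem to 3-colored prismatic graphs. In Section 3 we order the triangles and define relaxed covers. Section 4 describes what is guessed. In Section 5 we find a relaxed cover, and in Section 6 we turn it into a cover. Section 7 assembles the proofs of Theorems 2 and 3.

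## 2 Preliminaries

We write $N(v)$ for the neighborhood of $v$, and $N(Z)$ for the set of vertices outside $Z$ with a neighbor in $Z$. A vertex is *complete* (*anticomplete*) to a set if it is adjacent to all (none) of its members.

In a prismatic graph, two triangles share at most one vertex, and if they share one, there is no edge between their other vertices. The edges between two disjoint triangles form a perfect matching. A vertex is a *core* vertex if it lies in a triangle,and a *hub* if it lies in at least two.

A triangle and a singleton in a cover can be replaced by two edges. Hence we have the following.

**Lemma 4.** *A prismatic graph has a minimum cover with no triangle or with no singleton.*

### 2.1 Reducing to 3-colored graphs

We use the following consequence of [3] and [9].

**Theorem 5.** *A prismatic graph is 3-colorable, or has a set of at most ten vertices meeting all its triangles, or is a cycle of triangles graph.*

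The non-orientable case is from [9]. By [3], an orientable prismatic graph that is not 3-colorable is a cycle of triangles graph, a ring of five, a mantled $L(K_{3,3})$, or has two vertices meeting all triangles. In the two middle cases, the triangles lie within ten and nine vertices, respectively.

We need only part of the definition of a cycle of triangles graph. Its vertices are partitioned into stable sets $X_1,\dots,X_{2n}$, with indices modulo $2n$, where $n\equiv2\pmod 3$. There are sets $\hat X_{2i}\subseteq X_{2i}$, at least one of size one, and partitions $X_{2i-1}=L_{2i-1}\cup M_{2i-1}\cup R_{2i-1}$, such that there is no edge between

- $X_i$ and $X_{i+j}$, if $2\le j\le 2n-2$ and $j\not\equiv2\pmod3$;
- $X_{2i}$ and $L_{2i-1}\cup R_{2i+1}$;
- $X_{2i}\setminus\hat X_{2i}$ and $M_{2i-1}\cup M_{2i+1}$.

**Lemma 6.** *From every prismatic graph one can delete at most ten vertices so that the rest is triangle-free or 3-colorable.*

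*Proof.* Only cycles of triangles need attention. Rotate the indices so that $\hat X_{2n}=\{v\}$, and delete $v$. Give $X_i$ the color $i \bmod 3$ for $1\le i\le 2n$, except that $L_1$ gets color 2. The listed conditions show that this coloring is proper. ∎

Call a prismatic graph *tidy* if it comes with a proper coloring by $\mathbb Z_3$ and no triangle contains three hubs. From now on, "color" refers to this coloring, and $T_i$ is the vertex of color $i$ in a triangle $T$.

A vertex $z\notin T$ of color $i$ *precedes* $T$ if it is adjacent to $T_{i+1}$, and *follows* $T$ if it is adjacent to $T_{i-1}$. For disjoint triangles $T,T'$, either all vertices of $T$ precede $T'$, in which case we say that *$T$ precedes $T'$*, or the reverse holds.

**Lemma 7.** *Finding a minimum cover of a 3-colored prismatic graph reduces in polynomial time to the same problem for a tidy graph.*

*Proof.* Let $T$ contain three hubs, and let $T^i\ne T$ be a triangle through $T_i$. These three triangles are disjoint, and $T^i$ precedes $T^{i+1}$ for each $i\in\mathbb Z_3$. Their union $W$ therefore induces $L(K_{3,3})$.

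Any two color classes of $W$ induce a six-cycle whose edges lie in triangles. So every vertex outside $W$ is complete to one color class of $W$ and anticomplete to the others. In particular, every triangle meeting $W$ lies in $W$.

Change the matching between $T^0$ and $T^2$ so that $T^0$ precedes $T^2$. The graph stays prismatic, and only three triangles remain in $W$.

In both graphs, any disjoint triangles in $W$ extend to a partition of $W$ into triangles. In a union of $h\le3$ disjoint triangles, we can find a matching with any prescribed numbers of edges for the three pairs of colors, provided no color is used more than $h$ times. To see this, put the edges in different triangles. The only cases where this is impossible are $(1,1,1)$ with $h=2$ and $(2,1,1)$ with $h=3$, and there we use the matching between two triangles.

Thus covers transfer between the two graphs without changing size. Repeat until the graph is tidy. ∎

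## 3 Ordering the triangles

In Sections 3–6, $F$ is a tidy graph. We show here that adjacency in $F$ is governed, with local exceptions, by a linear order.

Let $v$ be a hub of color $i$. A triangle $T$ through $v$ is *forward* at $v$ if $T_{i+1}$ is a hub, *backward* at $v$ if $T_{i-1}$ is a hub, and *private* otherwise. The *link* $L(v)$ consists of the other vertices of the triangles through $v$. Its *sides* $X(v)$ and $Y(v)$ are its vertices of colors $i+1$ and $i-1$. We usually state things for hubs of color 0. Besides rotating the colors, there is a symmetry that negates the colors and exchanges "precedes" with "follows".

A *block* consists of triangles $\{v,b_j,m_j\}$ and $\{w,b_j,m'_j\}$ for $1\le j\le q$, where $q\ge2$, the vertices $v,b_j,w$ have colors $i,i+1,i+2$, and the $b_j$ lie in no other triangles. We take blocks to be maximal. The $b_j$ are *middle* hubs, and all other hubs are *ordinary*. Let $F^\circ$ be obtained from $F$ by making the sets $\{b_j\}$, $\{m_j\}$, $\{m'_j\}$ of each block pairwise complete.

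**Lemma 8.** *In polynomial time we can partition the triangles into* slots $1,2,\dots$*, partition the core vertices into* cells*, and assign an interval $[\ell(z),r(z)]$ to each vertex $z$, so that the following hold.*

*(a) A slot is a triangle with no hub, or all private triangles at a hub, or a triangle with two ordinary hubs, or the triangles of a block through $v$ or through $w$. We call slots of the first two kinds* private*. The backward, private and forward triangles at an ordinary hub form at most three slots, in this order.*

*(b) The vertices of one color in a slot form a cell. The slots containing a cell are consecutive, there are at most three of them, and they determine the interval of each vertex of the cell. An ordinary hub is complete or anticomplete to each cell.*

*(c) If $z$ is not a core vertex, then $\ell(z)=r(z)$. This number lies halfway between two integers, or is the index of a private slot, which $z$ is said to* split*. It lies in the interval of a hub $v$ exactly when $z$ has neighbors in both sides of $L(v)$. Then $z$ has the color of $v$, and we say that $z$ is* mixed *at $v$.*

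*(d) Let $u,w$ have colors $i,i+1$. If they are adjacent in $F^\circ$, then $\ell(u)\le r(w)$. If $\ell(u)\le r(w)$ and they are non-adjacent in $F^\circ$, then neither is a core vertex, or one splits the slot containing the other, or $u\in X(v)$ and $w\in Y(v)$ for an ordinary hub $v$.*

### 3.1 Proof of Lemma 8

**Claim 1.** *If a hub has at least two forward triangles, or at least two backward triangles, then these belong to one block. In a block, $m_j$ is adjacent to $m'_h$ exactly when $j\ne h$. Every vertex outside $\{b_j\}\cup\{m_j\}\cup\{m'_j\}$ is complete or anticomplete to each of these three sets.*

*Proof.* Let $\{v,b_j,m_j\}$, $j=1,2$, be forward at $v$, with colors $0,1,2$. Let $\{m'_j,b_j,w_j\}$ be another triangle through $b_j$, with colors $0,1,2$.

Since $m_2$ is non-adjacent to $b_1$, it is adjacent to $m'_1$. So $m'_1$ is non-adjacent to $b_2$, and $b_2$ is adjacent to $w_1$. Similarly $b_1$ is adjacent to $w_2$, and $m_1'\neq m_2'$. If $w_1\ne w_2$, each of the two new triangles would precede the other. Hence $w_1=w_2=:w$. This holds for every choice of the new triangles, so each $b_j$ lies in exactly two triangles. Backward triangles are symmetric.

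Now let $z\ne v,w$ lie outside the three sets. If $z$ is adjacent to $b_1$ but not to $b_2$, then it is adjacent to both $m_2$ and $m'_2$, and so has neighbors of all three colors. Thus $z$ is complete or anticomplete to $\{b_j\}$, and the assertion for the other two sets follows. The vertices $v$ and $w$ clearly have the same property. ∎

A *cut of color $i$* is a set $\mathcal B$ of triangles such that, for $T\in\mathcal B$ and $T'\notin\mathcal B$, either $T_i=T_i'$, or $T$ and $T'$ are disjoint and $T$ precedes $T'$.

A non-core vertex $z$ of color $i$ defines a cut of color $i$, namely the triangles that $z$ follows. Indeed, two triangles sharing a vertex of another color are on the same side. If $T'$ preceded $T$, then $z,T_{i-1},T'_{i+1}$ would form a triangle.

For a hub $v$ of color $i$, let $\mathcal B^-(v)$ consist of the triangles that $v$ follows and the backward triangles at $v$. Let $\mathcal B^+(v)$ contain the private triangles at $v$ as well. These are cuts of color $i$. Again, triangles sharing a vertex of another color are on the same side. If $T'$ preceded $T$, then $\{v,T_{i-1},T'_{i+1}\}$ would be a triangle with three hubs. We use the same definitions for one vertex of each triangle with no hub, regarding this triangle as private. Call all these cuts *basic*.

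**Claim 2.** *Every basic cut is comparable under inclusion with every cut. No basic cut separates two private triangles at the same hub.*

*Proof.* Let $T,T'$ be private at $v$. A triangle not containing $v$ is disjoint from both, and precedes one exactly when it precedes the other, since this is decided by the neighbor of $v$ in it. A vertex of another triangle through $v$ has $v$ as its neighbor in both. This gives the second assertion.

Suppose that $T\in\mathcal B\setminus\mathcal B'$ and $T'\in\mathcal B'\setminus\mathcal B$ for two cuts. Then $T,T'$ share a vertex $v$, which has the color of both cuts. If another triangle $T^*$ met $T$ in a vertex other than $v$, it would also lie in $\mathcal B\setminus\mathcal B'$, and so would contain $v$. This is impossible. So $T$ and, likewise, $T'$ are private at $v$, and neither cut is basic. ∎

The chain of basic cuts partitions the triangles into an ordered sequence of classes; these are the slots.

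If $T$ precedes a disjoint triangle $T'$, then $T$ is in an earlier slot. To see this, choose $v\in T$ at which $T$ is backward or private, and use $\mathcal B^+(v)$. The cuts $\mathcal B^\pm(v)$ separate the three kinds of triangles at $v$ in the order claimed.

No cut separates two triangles of a block through $v$. Such a cut would have the color of $v$, and would also separate the two corresponding triangles through $w$. The same holds with $v$ and $w$ exchanged. This proves (a).

For (b), suppose that a slot avoiding a hub $v$ lies between two slots containing $v$. Let $U$ be a triangle in it, and let $T\ni v$ be in the earlier slot. By symmetry, assume that $v$ follows $U$. Then $T$ is backward at $v$. It cannot be disjoint from $U$, since $U$ would precede it. So they share the other hub of $T$, at which $T$ is forward. But then $U$ is not in a later slot than $T$, a contradiction. The rest of (b) follows from (a) and Claims 1 and 2.

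The cut of a non-core vertex is an initial segment of slots, possibly with a proper nonempty part of one further slot, which must be private. Assign the corresponding half-integer or slot index. This gives (c).

For (d), first let $u,w$ be core vertices. Take triangles $T\ni u$ in slot $\ell(u)$ and $T'\ni w$ in slot $r(w)$.

- If they are disjoint, then $u,w$ are adjacent in $F$ exactly when $T$ is earlier.
- If they share a vertex of color $i$ or $i+1$, then $u,w$ lie in a common triangle.
- Otherwise $u\in X(v)$ and $w\in Y(v)$ for a hub $v$, and they are non-adjacent in $F$. If $v$ is a middle hub and $\ell(u)\le r(w)$, they are adjacent in $F^\circ$.

The edges added in $F^\circ$ satisfy the inequality. If exactly one of $u,w$ is a core vertex, (d) follows from the definition of the labels. If neither is and $\ell(u)>r(w)$, then $u$ follows and $w$ precedes some triangle $T$. Both are adjacent to $T_{i-1}$, so they are non-adjacent. ∎

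### 3.2 Relaxed covers

A vertex $z$ is *before* a hub $v$ if $r(z)<\ell(v)$, and *after* $v$ if $\ell(z)>r(v)$. It is *remote* from $v$ if their intervals are at distance more than 10.

Let $v$ be an ordinary hub of color 0. Its *window* is the union of the intervals of the vertices of $L(v)$. The following facts are immediate from Lemma 8 and the definition of a prismatic graph.

- Vertices of $X(v)$ have $\ell\ge\ell(v)$, and vertices of $Y(v)$ have $r\le r(v)$.
- The other neighbors of $v$ are the vertices of color 1 after $v$ and those of color 2 before $v$. They are anticomplete to $L(v)$.
- A non-neighbor of $v$ is complete to $Y(v)$ if it has color 1, and complete to $X(v)$ if it has color 2.
- Distinct ordinary hubs of the same color have disjoint links.

Fix $k$ with $t=|V(F)|-2k\ge1$. A *relaxed cover* is a partition of $V(F)$ into $t$ *triples* and $k-t$ *pairs* of the following forms. A triple has one vertex from each of the three cells of a slot. A pair is an edge of $F^\circ$, or has one vertex in each side of the link of an ordinary hub. The two vertices of a pair are *partners*.

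A part that is not a clique of $F^\circ$ is *fake*. A fake part meets both sides of the link of some ordinary hub $v$, and we call it fake *at $v$*.

**Claim 3.** *A relaxed cover with no fake part can be converted to a cover of $F$ with $k$ cliques.*

*Proof.* By Claim 1, we may permute each of the three sets of a block without affecting edges that leave their union. Give distinct indices $j$ to the parts that contain a $b$-vertex together with an $m$- or $m'$-vertex. The remaining $m$- and $m'$-vertices induce a complete bipartite graph minus a matching. This graph has a matching saturating its smaller side unless it consists of a single non-edge $m_jm'_j$, which would require $q=1$. So all parts inside the block can be realized in $F$. ∎

Consider a relaxed cover and an ordinary hub $v$. A vertex of $L(v)$ is *loose* if its part does not meet the other side of $L(v)$. Both sides have the same number $d(v)$ of loose vertices. Let $a(v)$ be the number of parts disjoint from $N(v)$, and put
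$$\delta(v)=k-|N(v)|+|X(v)|.$$

**Claim 4.** *Every triple meets $N(v)$. A part with two vertices in $N(v)$ has one in each side of $L(v)$. Consequently $a(v)+d(v)=\delta(v)$.*

*Proof.* The first assertion follows from Lemma 8(b). Let $v$ have color 0, and let $p,p'\in N(v)$ lie in one part and have colors $1,2$. If $p\notin X(v)$, then $r(p')\le r(v)<\ell(p)$. So $p,p'$ are non-adjacent in $F^\circ$, share no slot, and do not lie in the link of a common ordinary hub. This is impossible, and the case $p'\notin Y(v)$ is symmetric. Exactly $|X(v)|-d(v)$ parts therefore meet $N(v)$ twice, which gives the formula. ∎

The window of $v$ contains at most three triples. At most one contains $v$, at most one other meets $X(v)$, and at most one other meets $Y(v)$.

## 4 Guessing part of a cover

In Sections 4–6 we assume that $F$ has a cover $\mathcal P$ with $t$ triangles and $k-t$ edges. We describe a bounded amount of information about $\mathcal P$, for which the algorithm will try every possibility.

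Call an ordinary hub $v$ *unsafe* if some nonempty set $Z$ of vertices mixed at $v$ satisfies
$$|N(Z)\setminus L(v)|\le |Z|+t+1000,$$
and *safe* otherwise. This can be tested by bipartite minimum cut computations.

**Lemma 9.** *The number of unsafe hubs whose link meets an edge of $\mathcal P$ is bounded by an absolute constant.*

*Proof.* By symmetry, consider unsafe hubs $v_1,\dots,v_q$ of color 0, in increasing order, such that each $X(v_j)$ meets an edge of $\mathcal P$. Let $Z_j$ witness that $v_j$ is unsafe. These sets are disjoint. Among the core vertices lying in edges of $\mathcal P$, let $h_j$ be in $L(v_j)$, and let $f_j$ be in $N(v_j)\setminus L(v_j)$.

A vertex mixed at $v_j$ is adjacent to every core vertex of $N(v_j)\setminus L(v_j)$. It has no neighbor outside $N(v_j)$, since such a neighbor would be complete to a side of $L(v_j)$ and create a triangle through it. At least $t-3$ triangles of $\mathcal P$ meet $N(v_j)\setminus L(v_j)$. Hence at least $f_j-1003$ vertices of $Z_j$ have core vertices as partners in $\mathcal P$.

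All these partners lie in $N(v_1)\cup N(v_q)$. Therefore
$$\sum_{1<j<q} f_j\le 1003q+h_1+h_q .$$

The two sides of a link contribute amounts to $h_j$ that differ by at most one. For $1<j<q$, the set $N(v_j)\setminus L(v_j)$ contains $Y(v_1)$ and $X(v_{j+1}),\dots,X(v_q)$. So
$$f_j\ge \tfrac12(h_1+h_q)-1+(q-1-j).$$
For $q\ge4$, these inequalities give $(q-2)(q-3)/2\le1004q$. ∎

We now *reserve* twelve disjoint families of edges of $\mathcal P$, four for each color. They are chosen one after another. Each takes 40 of the eligible edges not yet chosen, or all of them if there are fewer. For color 0 they are as follows, and for the other colors we rotate.

| Family | Colors of the ends | Marked end | Edges are chosen to have |
|---|---|---|---|
| $E_1$ | $0,1$ | color 1 | the smallest $\ell$ at the marked end |
| $E_2$ | $0,2$ | color 2 | the largest $r$ at the marked end |
| $E_3$ | $1,2$ | color 1, must be core | the largest $\ell$ at the marked end |
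| $E_4$ | $1,2$ | color 2, must be core | the smallest $r$ at the marked end |

At most 960 vertices are ends of reserved edges; we call them *reserved* too. A family *supplies* an ordinary hub $v$ of color 0 if it has 40 edges and all its marked ends are before $v$ (for $E_1,E_4$) or after $v$ (for $E_2,E_3$).

An ordinary hub is *exceptional* if it is counted in Lemma 9, or if some reserved vertex is not remote from it. A slot is *fixed* if it lies in the window of an exceptional hub or contains a reserved vertex, and *free* otherwise.

We guess the reserved families, the exceptional hubs, and the triangles of $\mathcal P$ in fixed slots. There are polynomially many possibilities.

Let $v$ be a non-exceptional ordinary hub of color 0. Call $X(v)$ *frozen* if $v$ is unsafe or is supplied by neither $E_1$ nor $E_3$. Call $Y(v)$ *frozen* if $v$ is unsafe or is supplied by neither $E_2$ nor $E_4$.

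For any ordinary hub $v$, let $\delta^*(v)$ be $\delta(v)$ minus the number of reserved edges disjoint from $N(v)$. Call $v$ *tight* if $\delta^*(v)\le1$. By Claim 4, we have $d(v)\le\delta^*(v)$ in every relaxed cover containing the reserved edges.

**Claim 5.** *Every vertex of a frozen side lies in a triangle of $\mathcal P$. The window of a tight hub contains at most two triangles of $\mathcal P$.*

*Proof.* Suppose that $v$ is non-exceptional and $x\in X(v)$ lies in an edge of $\mathcal P$. Then $v$ is safe. This edge is not reserved, although it is eligible for $E_1$ or $E_3$. So that family has 40 edges, all preferred to it. Their marked ends are remote from $v$, and hence the family supplies $v$. The argument for $Y(v)$ is symmetric.

If a window contains three triangles of $\mathcal P$, two of them avoid $v$ and meet different triangles through $v$. Then $d(v)\ge2$, so $v$ is not tight. ∎

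## 5 Finding a relaxed cover

In this section we choose the triples by rounding a linear program.

**Lemma 10.** *Given the correct guess, we can find in polynomial time a relaxed cover that contains the reserved edges and has the following properties.*

*(i) Every vertex of a frozen side lies in a triple.*

*(ii) The window of a tight hub contains at most two triples.*

*(iii) No part is fake at an exceptional hub.*

### 5.1 Proof of Lemma 10

For each non-exceptional ordinary hub $v$, add to $F^\circ$ all edges $xy$ with $x\in X(v)$, $y\in Y(v)$ and $\ell(x)\le r(y)$. Then delete the reserved vertices and the guessed triangles. Call the result $\Gamma_0$, and restrict all cells to it. Let $t'$ be the number of triples still to be chosen.

A core vertex of $\Gamma_0$ is *regular* unless it lies in the link of an exceptional hub. A nonempty cell of regular vertices is also called regular. Lemma 8(d) gives the following for vertices $u,w$ of $\Gamma_0$ with colors $i,i+1$.

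> $(*)$ If $u,w$ are adjacent, then $\ell(u)\le r(w)$. The converse holds when one of them is regular, unless the other splits the slot containing it.

We use non-negative variables $y_s$ for the free slots, $g_z$ for the vertices of $\Gamma_0$, and $e_{zw}$ for its edges. The *load* $\lambda(K)$ of a cell $K$ is the sum of $y_s$ over its free slots. Consider the system
$$\sum_s y_s=t',\qquad \sum_{z\in K}g_z=\lambda(K)\ \text{ for each cell }K,\qquad g_z+\sum_w e_{zw}=1\ \text{ for each }z,$$
with $g_z=0$ for non-core vertices. Add the equation $\lambda(K)=|K|$ for each cell in a frozen side. Add the inequality expressing (ii) for each tight hub, counting the guessed triangles. By Claim 5, $\mathcal P$ gives a solution. Compute any solution, and denote its slot variables by $y^*$.

List the cells by color, and within each color in increasing order, and read this list cyclically. An *arc* is a set of consecutive cells. Put $S^*_j=\sum_{s\le j}y^*_s$. The load of an arc has the form $S^*_b-S^*_a+mt'$ with $m$ an integer.

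Define integers $y_s$ by the partial sums $S_j=\lceil S^*_j\rceil$. Every integer upper or lower bound on a difference $S^*_b-S^*_a$ also holds for $S_b-S_a$. Thus $y$ is non-negative, sums to $t'$, and satisfies the added constraints. It also satisfies every integer bound on the load of an arc that $y^*$ satisfies. In particular $\lambda(K)\le|K|$, so each $y_s$ is 0 or 1. Only regular cells can have positive load, for either $y^*$ or $y$, so we may ignore other cells when speaking of arcs.

Construct $\Gamma$ from $\Gamma_0$ by adding, for each cell $K$, a set of $\lambda(K)$ *tokens*, each with neighborhood $K$. Here the loads are those of $y$. A perfect matching of $\Gamma$ gives the required relaxed cover, since the partners of the tokens form the triples. The same construction applied to $\mathcal P$ gives a graph $\Gamma_{\mathcal P}$ that has a perfect matching and also has $3t'$ tokens.

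**Claim 6.** *The non-neighbors in $\Gamma$ of a regular vertex induce a bipartite graph.*

*Proof.* Let $z$ be regular, of color 0. By $(*)$, its non-neighbors of color 1 have $r\le\ell(z)$, and those of color 2 have $\ell\ge r(z)$. Equality occurs only for vertices splitting the slot of $z$, and so for at most one of the two colors. By symmetry, assume the first inequality is strict.

Put the non-neighbors of color 1 together with the vertices of color 0 that have $\ell\ge\ell(z)$. Put those of color 2 together with the other vertices of color 0, which have $r<\ell(z)$. Both sets are stable by $(*)$. The non-neighbors in any one cell lie in the same set, so the tokens can be added. ∎

For $Z\subseteq V(\Gamma_0)$, call a regular cell *covered* if it is contained in $N(Z)$. Write $Z_i$ for the vertices of $Z$ of color $i$. By $(*)$, $Z_i$ covers a final segment of the regular cells of color $i+1$, and an initial segment of those of color $i-1$. Only vertices of one color can split a given slot, so every covered cell is covered by a single $Z_i$.

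**Claim 7.** *Every stable set $Z^+$ of $\Gamma$ satisfies $|N(Z^+)|\ge|Z^+|$.*

*Proof.* Suppose not. We distinguish two cases.

*Case 1: $Z^+$ contains a regular vertex.* By Claim 6, the vertices outside $Z^+\cup N(Z^+)$ induce a bipartite graph. Adding its larger side to $Z^+$ gives a stable set containing more than half of $V(\Gamma)$. Let $Z$ be the intersection of this set with $V(\Gamma_0)$. Then
$$|Z|-\sum_{K\cap Z\ne\emptyset}\lambda(K)>\tfrac12\bigl(|V(\Gamma_0)|-3t'\bigr).\tag{1}$$

We may enlarge $Z$ to a maximal stable set of $\Gamma_0$ while keeping (1). Indeed, a cell of a private slot has load at most one, and any other regular cell consists of twins and can be added whole. The regular cells meeting $Z$ are then exactly the uncovered ones, and they form an interval within each color.

If $Z$ has regular vertices of only one color, these cells form an arc. Otherwise, let $u,w\in Z$ be regular, with colors $i,i+1$. Then $r(w)<\ell(u)$. A vertex $z$ of color $i+2$ adjacent to neither would satisfy
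$$\ell(z)\ge r(u)>\ell(w)\ge r(z),$$
which is impossible. So $Z_{i+2}=\emptyset$. The cells meeting $Z$ thus form a final segment of color $i$ and an initial segment of color $i+1$, which is again an arc.

The fractional solution does not satisfy (1), because $Z$ is stable and the total edge weight is $\frac12(|V(\Gamma_0)|-3t')$. This number is an integer, and rounding preserves integer bounds on the load of an arc. We have a contradiction.

*Case 2: $Z^+$ contains no regular vertex.* Let $Z=Z^+\cap V(\Gamma_0)$. An uncovered cell has at least as many vertices outside $N(Z)$ as it has tokens. Discarding the tokens of such cells, we obtain
$$|Z|+\sum_{K\text{ covered}}\lambda(K)>|N(Z)|.\tag{2}$$
Choose a minimal subset of $Z$ satisfying (2), and call it $Z$. It cannot be partitioned into two nonempty sets with disjoint neighborhoods that are unions of sets $Z_i$.

Suppose that a regular cell $K$ of color $i+2$ is uncovered. We claim that no $u\in Z_i$ and $w\in Z_{i+1}$ have a common neighbor $z$. For otherwise $(*)$ gives
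$$\ell(z)\le r(u)\le\ell(K)\le r(K)\le\ell(w)\le r(z).$$
At least one of the second and fourth inequalities is strict, since $u$ and $w$ cannot split the same slot. The interval of $z$ then properly contains that of a cell of its own color, which is impossible.

It follows that the covered cells form an arc. This is clear if at most one color has uncovered cells. If two colors do, the claim separates some $Z_i$ from the rest. So either $Z=Z_i$, or $Z_i=\emptyset$. In the latter case, either $Z$ has only one color or every regular cell of color $i$ is covered. Each of these possibilities gives an arc.

The fractional solution does not satisfy (2), since its edges at $Z$ end in $N(Z)$. Rounding again gives a contradiction. ∎

Suppose now that $\Gamma$ has no perfect matching. Its order is even. By the Gallai–Edmonds theorem [7], there is a set $S$ such that $\Gamma\setminus S$ has at least $|S|+2$ factor-critical components. By Claim 7, at most $|S|$ of them are single vertices. So two of them contain odd cycles.

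By Claim 6, every regular vertex lies in $S$. All tokens of $\Gamma_{\mathcal P}$ are therefore isolated after deleting $S\cap V(\Gamma_0)$. The two graphs have the same number of tokens, so this set violates Tutte's condition in $\Gamma_{\mathcal P}$. This contradiction proves Lemma 10. ∎

## 6 Removing the fake parts

It remains to turn the relaxed cover into a cover.

**Lemma 11.** *A relaxed cover as in Lemma 10 can be transformed in polynomial time into one with no fake part.*

### 6.1 Proof of Lemma 11

Call a hub *live* if some part is fake at it. None of our operations increases the number of fake parts at any hub.

Initially, both sides of the link of a live hub contain a vertex lying in no triple. For a fake triple, this holds because its private slot has at least two triangles. So by Lemma 10, a live hub is non-exceptional and safe. If its color is 0, it is supplied by $E_1$ or $E_3$, and by $E_2$ or $E_4$.

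We describe the operations at a hub $v$ of color 0, with adjacency taken in $F^\circ$. A *rung* is a set $T=\{x_T,y_T\}$, with $x_T\in X(v)$ and $y_T\in Y(v)$, that forms a triangle of $F$ with $v$. In a slot belonging to a block, the two cells in $L(v)$ are complete to each other. There we instead pair them up arbitrarily, in such a way that each non-fake part meeting both contains a rung. Every non-neighbor of $v$ has a neighbor in every rung.

Let $I$ be the set of rungs whose $x$-end is loose, and $J$ the set of those whose $y$-end is loose. Suppose that $v$ is not in a fake triple. Then there are at least $|I\setminus J|$ fake pairs at $v$. By pairing up the non-loose vertices afresh, we can arrange that there are at most that many. So it suffices to make $I=J$.

**Step 1: tight hubs.** Suppose that $v$ is tight, and that $x_S\in X(v)$ and $y_T\in Y(v)$ lie in triples avoiding $v$. The rungs $S,T$ belong to the forward and backward slots of $v$. We have $d(v)=\delta^*(v)=1$, so $I=\{S\}$ and $J=\{T\}$. In particular $v$ is live. Arrange that $\{x_T,y_S\}$ is the only fake pair at $v$.

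By (ii), $v$ is not in a triple. Only reserved parts avoid $N(v)$, so the partner $w$ of $v$ lies in $N(v)$. It is not in $L(v)$, since $d(v)=1$. By symmetry, assume that $w$ has color 2.

Let $\{p,x_S,p'\}$ be the triple containing $x_S$, where $p,p'$ have colors $0,2$. Then $w$ is adjacent to $p$, because it is non-adjacent to $x_S$. Also $p'$ is a non-neighbor of $v$, and so is adjacent to $x_T$. Replace the three parts
$$\{p,x_S,p'\},\quad\{v,w\},\quad\{x_T,y_S\}$$
by the three cliques
$$\{v,x_S,y_S\},\quad\{w,p\},\quad\{x_T,p'\}.$$

The number of fake parts decreases. We check that (ii) is preserved. The only window that can gain a triple is that of $y_T$, if $y_T$ is an ordinary hub. Suppose that it now contains three. Then before the change, both $x_T$ and a vertex of the same color in an earlier triple were loose at $y_T$. Hence $d(y_T)\ge2$, and $y_T$ is not tight.

Repeat this operation as long as possible. Afterwards,

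> $(\dagger)$ if both sides of $L(v)$ meet triples avoiding $v$, then $\delta^*(v)\ge2$.

The later steps change a triple only within a private slot, and so preserve $(\dagger)$.

**Step 2: at most two fake pairs per hub.** Call a rung at $v$ *special* if it meets a triple avoiding $v$, or if it contains an ordinary hub. At most two rungs are special, one backward and one forward.

**Claim 8.** *Let $v$ be live, and let $S,T$ be non-special rungs with $S\in I\setminus J$ and $T\in J\setminus I$. We can change the pairs so that the loose vertices among these four form one of the two rungs. No reserved edge is changed, and all new pairs not contained in $L(v)$ are edges of $F^\circ$.*

*Proof.* Let $u,u'$ be the partners of $x_S,y_T$. By Claim 4, neither is in $N(v)$. Call a vertex outside $N(v)$ *stubborn* if it is adjacent to neither $x_T$ nor $y_S$. A stubborn vertex is adjacent to $y_T$ and $x_S$, and so has color 0.

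It is not a core vertex. Indeed, by Lemma 8(d), a core vertex of color 0 after $v$ is adjacent to $y_S$ unless $x_S$ is an ordinary hub. Symmetrically, one before $v$ is adjacent to $x_T$ unless $y_T$ is an ordinary hub. So stubborn vertices are mixed at $v$.

If $u$ is adjacent to $x_T$, or $u'$ to $y_S$, move that partner. Otherwise $u$ is adjacent to $y_T$ and $u'$ to $x_S$. If either is not stubborn, we can still match the two onto one rung. So assume that both are stubborn.

Grow a set $Z$ from $\{u\}$ as follows. Whenever a vertex of $N(Z)\setminus L(v)$ lies in a non-reserved pair and its partner is stubborn, add that partner. As in Lemma 9, $N(Z)\subseteq N(v)$, so the partners examined are outside $N(v)$.

If all of them are stubborn, then every vertex of $N(Z)\setminus L(v)$ lies in a triple, is reserved, or has its partner in $Z$. Thus $|N(Z)\setminus L(v)|\le t+960+|Z|$, although $v$ is safe.

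So we reach a vertex $z$ that is not stubborn. Switch along the alternating path from $u$ to $z$, which frees $z$. If $z$ is adjacent to $x_T$, match $z,u'$ to $x_T,y_T$. Otherwise match them to $y_S,x_S$. ∎

Suppose that $v$ lies in a fake triple $\{v,x_T,y_S\}$. If $x_S$ has its partner in $Y(v)$, exchange $x_S$ and $x_T$; proceed similarly if $y_T$ has its partner in $X(v)$. Otherwise apply Claim 8, and use the rung that is not loose for the triple. In each case the number of fake parts decreases.

When no fake triple remains, apply Claim 8 wherever $|I\setminus J|\ge3$, pairing up the non-loose vertices afresh each time. At the end, every hub has at most two fake parts, all of them pairs. So far the reserved edges have not changed.

**Step 3: using the reserved edges.** We treat the three colors in turn. For color 0, process the live hubs in increasing order, using $E_1,\dots,E_4$.

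Give each edge of these families an *anchor*: its end of color 0 for $E_1$, of color 2 for $E_2$ and $E_3$, and of color 1 for $E_4$. From now on, a member of a family means the current pair containing its anchor. We use a family only at hubs that it supplies. After a member has been used at $v$, its anchor will have its partner in $X(v)$ for $E_1,E_2,E_3$, and in $Y(v)$ for $E_4$.

A *bridge* for $v$ is a pair disjoint from $N(v)$ with one end complete to $X(v)$ and the other complete to $Y(v)$. Reserved vertices are remote from live hubs. Consequently, when we reach $v$, the families supplying $v$ have the following form.

- All members of $E_1$ and $E_2$ are bridges, with the anchor complete to $X(v)$.
- An unused member of $E_3$ joins a remote core vertex of color 1 after $v$ to an anchor complete to $X(v)$. A member used at an earlier hub is a bridge.
- A member of $E_4$ joins a core vertex of color 2 before $v$ to an anchor complete to $Y(v)$. We use at most two members at each hub, and only the twelve preceding hubs can have link vertices that are not remote. So at least two members have a remote core end.

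Take $S\in I\setminus J$ and $T\in J\setminus I$. If a supplying family contains a bridge, break it and match its ends to $x_T$ and $y_S$, with the anchor going to $x_T$. This decreases $|I\setminus J|$.

Otherwise both $E_3$ and $E_4$ supply $v$. Suppose that a vertex $z$ of color 0, with $\ell(z)\le r(v)+4$, has been released from its pair. By Lemma 8(d), it is adjacent to the remote core end of an unused member of $E_3$. Match it to that end. This releases the anchor, which is complete to $X(v)$. Symmetrically, a released vertex of color 0 with $r(z)\ge\ell(v)-4$ can be traded, using $E_4$, for one complete to $Y(v)$.

In every pair, the ends $u,w$ of colors $i,i+1$ satisfy $\ell(u)\le r(w)+2$. So the partner of a loose vertex of $X(v)$ is complete to $X(v)$, or can be traded for such a vertex. The same holds for $Y(v)$. We trade only when necessary.

If $S,T$ can be chosen so that $x_S$ lies in a pair, release its partner, trade it, and match the result to $x_T$. This decreases $|I\setminus J|$. The case that $y_T$ lies in a pair is symmetric.

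In the remaining case, $I\setminus J=\{S\}$ and $J\setminus I=\{T\}$, and both $x_S$ and $y_T$ lie in triples. By $(\dagger)$, we have $\delta^*(v)\ge2$. There are two possibilities.

- **If $d(v)\ge2$,** take a rung $U\in I\cap J$. Both its ends lie in pairs. Release their partners, trade them, and match the results to $x_T$ and $y_S$. Make $U$ a pair.
- **If $d(v)=1$,** then by Claim 4 some pair other than the original reserved edges is disjoint from $N(v)$. An end of color 1 is complete to $Y(v)$, and an end of color 2 is complete to $X(v)$. An end of color 0 can be traded for a vertex complete to whichever side is still needed. Match the resulting vertices to $x_T$ and $y_S$.

The pair broken in the second possibility is not needed later. It is not an original reserved edge. It is not a used member of $E_4$, since those meet $N(v)$. If it is a used member of another family for color 0, then that family does not supply $v$, as we found no bridge. That family is then $E_2$ or $E_3$, and supplies no later hub either.

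After at most two such operations we have $I=J$, and no part is fake at $v$. The edges reserved for colors not yet treated are unchanged. Processing all three colors proves Lemma 11. ∎

## 7 Proof of Theorem 2 and Theorem 3

We begin with the result on covers.

**Theorem 3.** *A minimum cover of a prismatic graph can be found in polynomial time.*

*Proof.* Try every set of at most ten disjoint cliques, and delete it. By Lemma 6, for some choice these cliques belong to a minimum cover and the remaining graph is triangle-free or 3-colorable.

In the triangle-free case, a maximum matching gives a minimum cover. Otherwise fix a coloring of one triangle. Every other vertex then has two possible colors, so a 3-coloring can be found by 2-SAT if one exists. By Lemma 7, we may assume that the remaining graph $F$ is tidy.

Compute a smallest cover of $F$ without triangles, using a maximum matching. Next, for each $k$ with $|V(F)|-2k\ge1$ and each possible guess in Section 4, run the procedures of Lemmas 10 and 11 and Claim 3. Discard a run if a step fails or its output is not a cover. By Lemma 4, one of the covers obtained is minimum. Return the smallest cover over all choices. ∎

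Finally, we deduce the result on coloring.

**Theorem 2.** *The coloring problem for (claw, co-diamond)-free graphs can be solved in polynomial time.*

*Proof.* Let $G$ be such a graph. Suppose that it has a maximal stable set $S$ with $|S|\ge4$. A vertex outside $S$ would have one or two neighbors in $S$, and so would lie in a co-diamond. Hence in this case $G$ has no edges.

Otherwise $G$ is also $4P_1$-free. In the complement of $G$, a vertex with zero, two or three neighbors in a triangle would give a claw, a co-diamond or a $4P_1$ in $G$, respectively. So the complement is prismatic. Its covers are the colorings of $G$, and Theorem 3 applies. ∎
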